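# Exact hierarchy of pairing in a weakly coupled three-component one-dimensional Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine mean-field ground states of a one-dimensional Fermi gas with three unequally populated components, one of which attracts the other two. We use the weak-coupling (Andreev) form of Bogoliubov–de Gennes theory in the thermodynamic limit, and minimize over pairing fields of arbitrary shape and period. For small imbalances the solution is complete. The weights of the two pairing channels are inversely proportional to their imbalances. The channels overlap uniformly when the imbalances have the same sign, and phase separate when the signs differ. Equal imbalances are solved exactly at every ratio of imbalance to gap. When the gap is small compared with the imbalances, one explicit number, combining the density of states and the Fermi momentum mismatch, selects the channel that carries the condensate. For opposite imbalances we also find a regime in which two interleaved Larkin–Ovchinnikov waves lie below every single-channel state and every mixture of such states.

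## I. Introduction

Ultracold fermions make it possible to study pairing between Fermi seas of different sizes. For two components in one dimension, the weak-coupling mean-field equations have an exact solution: the excess particles occupy the nodes of a Larkin–Ovchinnikov (LO) soliton lattice [1–3]. This solution belongs to the finite-gap theory of the Peierls problem [4].

A third component creates a competition for pairing partners. With symmetric interactions, a flavor rotation of a uniform condensate leaves one combination of species unpaired [5]. Catelani and Yuzbashyan [6] studied two competing channels in three dimensions, using uniform states and a Ginzburg–Landau expansion, and found phase separation and wide domain walls. Recent work compares plane-wave condensates in a two-dimensional spin-orbit-coupled gas [7].

The closest work is that of Tüzemen and Sowiński [8]. They solved the Bogoliubov–de Gennes (BdG) equations numerically on a ring, with component 2 attracting components 1 and 3 equally and no interaction between 1 and 3. They found single-channel LO states, coexisting LO waves, and separated domains. They explained the hierarchy of channels qualitatively, as a competition between the density of states (DOS) and the Fermi momentum mismatch in which the mismatch usually prevails. They also noted that the iteration can be trapped in local minima.

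Mean-field theory omits the fluctuations that destroy long-range order in one dimension, as well as the three-body bound states found by other methods [9]. Our results concern the mean-field functional of Ref. [8] for an infinite system, with the usual weak-coupling linearization of the dispersion. We make no further approximation.

In this work we turn the hierarchy into quantitative statements about the global minimum. Section II gives a spectral representation of the energy for an arbitrary pairing field. Section III uses it to find the exact ground state for all sufficiently small imbalances, and in an explicit region that contains all equal imbalances. Section IV derives the selection rule at large imbalance and shows that the larger mismatch can win. It also establishes a regime of opposite imbalances that is neither single-channel nor phase separated.

## II. The model

With $\hbar=m=1$ and attraction $g>0$, the functional of Ref. [8] is

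$$\mathcal E=\int dx\Big[\tfrac12\sum_{i=1}^3\tau_i-g\big(|\nu_{12}|^2+|\nu_{23}|^2\big)\Big],\tag{1}$$

where $\tau_i$ and $\nu_{ij}$ are the kinetic and anomalous densities. Channel $j=1,3$ pairs component $j$ with component 2. We write

$$\delta_j=\frac{N_j-N_2}{L},\qquad \mathcal R_N=\frac{\delta_1}{\delta_3},\qquad h_j=\frac{\mu_j-\mu_2}{2}.$$

The pairing field $\Delta=(\Delta_1,\Delta_3)^T$ is any smooth complex periodic function, of any period. Spatial averages are denoted by $\langle\cdot\rangle$, and $\|\cdot\|$ is the root-mean-square norm. The channel weights are $P_j=\|\Delta_j\|^2$, and $P=P_1+P_3$. We regard $\mathbf h=(h_1,h_3)$ also as a diagonal matrix, and put $\mathbf h+t=(h_1+t,h_3+t)$.

We assume that gaps and mismatches are small compared with the Fermi energy. Energies, chemical potentials $\mu_i$ and mean densities $\rho_i$ are measured from those of the balanced free gas with the same total density. After setting $v_F=1$, the BdG equations at the right Fermi point are

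$$(-i\partial_x-\mu_j)u_j+\Delta_jv=zu_j,\qquad (i\partial_x+\mu_2)v+\Delta^\dagger u=zv.\tag{2}$$

We use the Riccati parametrization [10]. The column $a=iu/v$ and its companion row $b$ obey

$$a'=2i(z+\mathbf h)a+\Delta-a\,\Delta^\dagger a,\qquad -b'=2ib(z+\mathbf h)+\Delta^\dagger-b\Delta\,b.\tag{3}$$

In particular,

$$(|a|^2)'=-4\,\mathrm{Im}z\,|a|^2+2(1-|a|^2)\,\mathrm{Re}\,\Delta^\dagger a.\tag{4}$$

For $\mathrm{Im}z>0$ the period map therefore sends the closed unit ball holomorphically into its interior. It has a unique fixed point, which gives a periodic solution with $|a|<1$, analytic in the parameters. The same holds for $b$. Define

$$w(z)=\langle\Delta^\dagger a\rangle,\qquad \gamma(\omega)=\mathrm{Re}\,w(i\omega).$$

If $\tilde b$ belongs to the data $\tilde z,\tilde\Delta$, then

$$(1+\tilde ba)'=(\tilde b\tilde\Delta-\Delta^\dagger a)(1+\tilde ba)+2i(z-\tilde z)\tilde ba+\tilde b(\Delta-\tilde\Delta)+(\Delta-\tilde\Delta)^\dagger a .$$

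Dividing by $1+\tilde ba$, whose real part is positive, and averaging gives

$$w=\langle b\Delta\rangle,\qquad dw=\Big\langle\frac{2i\,ba\,dz+b\,d\Delta+d\Delta^\dagger a}{1+ba}\Big\rangle.\tag{5}$$

Thus the variation of $w$ with $\Delta$ is the anomalous quasiclassical propagator. The right Fermi point contributes the standard fermionic energy $-\pi^{-1}\int_0^\Lambda\gamma\,d\omega$ [11]. At the left Fermi point $\partial_x$ changes sign, and for $z=i\omega$ the row $a^\dagger$ obeys the equation for $b$ with $\mathbf h\to-\mathbf h$. The grand potential per unit length is therefore

$$\Omega=\frac1{2\pi}\Big[W(\mathbf h)-\sum_i\mu_i^2\Big],\qquad W(\mathbf h)=F(\mathbf h)+F(-\mathbf h)-2\sum_jP_j\ln D_j,\tag{6}$$

$$F(\mathbf h)=\lim_{\Lambda\to\infty}\Big[P\ln2\Lambda-2\int_0^\Lambda\gamma(\omega)\,d\omega\Big].\tag{7}$$

Here $1/g$ has been replaced by $\pi^{-1}\ln(2\Lambda/D_j)$, where $D_j$ is the BCS gap of channel $j$. In the original units,

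$$D_j=4\bar k_j^2\,e^{-\pi\bar k_j/g},\qquad \bar k_j=\tfrac12(k_{F,j}+k_{F,2}).\tag{8}$$

At weak coupling the DOS difference survives only in this exponent. We treat the $D_j$ as parameters. If the mismatches are of the order of the gap, then $D_1/D_3\to1$ as $g\to0$. If instead $\delta_j\sim g$, the ratio $D_1/D_3$ is nontrivial and $D_j/|h_j|\to0$.

The potential $\Omega$ is concave in $\mu$, being a minimum of linear functions. The ground-state energy density at fixed populations is

$$e=\sup_\mu\Big[\inf_\Delta\Omega+\sum_i\mu_i\rho_i\Big].\tag{9}$$

A state that minimizes $\Omega$ is thus a ground state at its own densities. Phase-separated states are included as limits of long periods.

### Spectral representation

**Lemma.** For every $\Delta$ and $\mathbf h$ there is a positive measure $\sigma$ of mass $P$ such that

$$F(\mathbf h+t)=\int\ln|2(E-t)|\,d\sigma(E),\qquad t\in\mathbb R.\tag{10}$$

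Moreover, $V(t)=t^2-F(\mathbf h+t)$ is convex.

*Proof.* We apply Carleman's linearization [12] to Eq. (3). Consider periodic functions with values in the space $\bigoplus_{k\ge1}\mathrm{Sym}^k\mathbb C^2$ of symmetric tensors, with the spatially averaged inner product $(\cdot,\cdot)$. Let $\mathsf N_j$ count the tensor factors in channel $j$, and let $\mathsf N=\mathsf N_1+\mathsf N_3$. Let $C_\Delta$ be symmetrized tensor multiplication by $\Delta(x)$, whose pointwise norm is at most $|\Delta(x)|$. The operator

$$A=\frac1{2i}\big(\mathsf N^{-1}\partial_x-C_\Delta+C_\Delta^\dagger\big)-\sum_jh_j\frac{\mathsf N_j}{\mathsf N}\tag{11}$$

is self-adjoint. For $\Phi=\bigoplus_{k\ge1}a^{\otimes k}$, Eq. (3) becomes $(A-z)\Phi=\Delta/2i$, with $\Delta$ placed in the level $k=1$. If $\sigma$ is the spectral measure of $A$ in the vector $\Delta$, then

$$w(z)=\frac1{2i}\int\frac{d\sigma(E)}{E-z},\qquad \|a\|\le\frac{\sqrt P}{2\,\mathrm{Im}z}.\tag{12}$$

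Inserting this in Eq. (7) gives Eq. (10).

Now put $\kappa=z+iw$. By Eq. (5),

$$\frac{d\kappa}{dz}=\Big\langle\frac{1-ba}{1+ba}\Big\rangle,\qquad \mathrm{Re}\frac{d\kappa}{dz}=\Big\langle\frac{1-|ba|^2}{|1+ba|^2}\Big\rangle>0.\tag{13}$$

For $y>0$, the function $t^2-\int\ln|2(E-t-iy)|\,d\sigma$ has second derivative $2\,\mathrm{Re}\,d\kappa/dz$, so it is convex. It increases to $V$ as $y\downarrow0$. Since $V$ is convex and finite almost everywhere, it is finite everywhere. ∎

We need one more identity. At $z=i\omega$, set

$$f=\frac{2a}{1+|a|^2},\qquad f_0=\frac{1-|a|^2}{1+|a|^2},\qquad |f|^2+f_0^2=1.$$

Divide Eq. (4) by $2(1+|a|^2)$, average, and add the result to $\gamma$. This gives

$$\omega+\gamma(\omega)=\langle\mathrm{Re}\,\Delta^\dagger f+\omega f_0\rangle.\tag{14}$$

By the Cauchy–Schwarz inequality,

$$\gamma\le\sqrt{\omega^2+P}-\omega\le\frac P{2\omega},\qquad F\ge\frac P2(\ln P-1)\ge-\frac12.\tag{15}$$

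## III. Pairing regimes at imbalance comparable to the gap

In this section $D_1=D_3=D$. We will show that small imbalances of any signs obey

$$\boxed{\;e=-\frac{D^2}{2\pi v_F}+\frac{\pi v_F}{3}\big(|\delta_1|+|\delta_3|\big)^2,\qquad \frac{P_3}{P_1}=|\mathcal R_N|\;}\tag{16}$$

and that the spatial structure depends on the sign of $\mathcal R_N$. We set $D=1$.

### Imbalances of the same sign

Let $\theta$ be a uniformly distributed angle, let $\mathbb E$ denote expectation, and put $T=\sqrt{c^2+\sin^2\theta}$. For $0\le h\le2/\pi$, set $c=0$ and $\Delta_h=1$. For $h>2/\pi$, fix $c>0$ by $\mathbb ET=h$ and set

$$\Delta_h(x)=\eta\,\mathrm{sn}(x/\eta,\eta^2),\qquad \eta=\sqrt{1+c^2}-c,\tag{17}$$

where $\eta^2$ is the elliptic modulus. This is the known soliton lattice. We use the following fact about it [1–3]: the two-component BdG operator with field (17) and zero mismatch has exactly two gaps, $c<|E|<\sqrt{1+c^2}$. For $\Delta_h=1$ the only gap is $|E|<1$.

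**Theorem 1.** For $h_1=h_3=h\ge0$, every pairing field satisfies

$$W\ge W_*(h):=2h^2-2c^2-1.\tag{18}$$

Equality holds for $\Delta=\Delta_h(x)\,\hat n$, with any constant unit vector $\hat n\in\mathbb C^2$. Every minimizer is a scalar function times a constant vector.

*Proof.* If $h<2/\pi$, multiply $T$ by an independent random sign with mean $\pi h/2$. Then $\mathbb ET=h$ and $\mathrm{Var}\,T=c^2+\frac12-h^2$ in all cases. Take $\sigma$ and $V$ at $\mathbf h=0$. Jensen's inequality $V(\pm h)\le\mathbb EV(\pm T)$ gives

$$W\ge\int\mathbb E\ln\big|4(E^2-c^2-\sin^2\theta)\big|\,d\sigma(E)-2\,\mathrm{Var}\,T.\tag{19}$$

The average $\mathbb E\ln|4(s-\sin^2\theta)|$ vanishes for $0\le s\le1$ and equals $\operatorname{arcosh}|2s-1|>0$ otherwise. This proves Eq. (18).

For $\Delta=\Delta_h\hat n$, the function $\kappa$ is the two-component Bloch momentum. Hence $d\sigma=(2/\pi)\,\mathrm{Im}\kappa\,dE$ is supported on the gaps, and $V$ is affine on each gap. Both inequalities used above are then equalities.

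Conversely, equality forces $V$ to be affine on some open interval. By reflection, $d\kappa/dz$ continues analytically across that interval and is imaginary on it. Let $z$ approach a point of the interval, along a subsequence for which $a$ and $b$ converge in $C^1$. Equation (13) shows that the limits satisfy $|a|=1$ and $b=\zeta a^\dagger$, with $|\zeta(x)|=1$. We also have

$$\frac{1+ba(x)}{1+ba(0)}=\exp\int_0^x(b\Delta-\Delta^\dagger a),$$

so $\zeta=-1$ either everywhere or nowhere. In the first case this ratio tends to a positive function while $1+ba(0)\to0$. Then $d\kappa/dz=2\langle(1+ba)^{-1}\rangle-1$ would diverge, which is impossible.

Thus $\zeta\ne-1$. Projecting the two equations (3) orthogonally to $a$ gives $(a')^\perp=\Delta^\perp=-\bar\zeta\,(a')^\perp$. Both projections vanish, so $a$ has a fixed direction and $\Delta$ is parallel to it. ∎

We now pass to fixed populations. In the minimizer, one combination of components 1 and 3 pairs, while the orthogonal combination is free. Differentiation gives $W_*'=4h-2\pi M$, where $M=0$ for $h\le2/\pi$ and

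$$M=\frac{2}{\pi\,\mathbb E(1/T)}=\frac1{2\eta K(\eta^2)}\qquad(h>2/\pi).$$

Here $K$ is the complete elliptic integral, so $M$ is the density of nodes of $\Delta_h$.

From $\rho_i=-\partial\Omega/\partial\mu_i$, the density of the paired combination exceeds $\rho_2$ by $M$. That of the free combination exceeds $\rho_2$ by $M_f=h/\pi+M/2$. For $h>0$ we have $M_f>M$; in the lattice phase this follows from $\mathbb ET\,\mathbb E(1/T)>1$. Rotating back to the original components gives $\delta_j=M|\hat n_j|^2+M_f(1-|\hat n_j|^2)$. Negative $h$ reverses all signs. Therefore

$$|\delta_1|+|\delta_3|=\frac h\pi+\frac{3M}2,\qquad \frac{P_3}{P_1}=\frac{|\delta_1|-M}{|\delta_3|-M},\qquad e=\frac{h^2}{3\pi}+hM-\frac{2c^2+1}{2\pi}.\tag{20}$$

The first equation fixes $h$ uniquely. **Equation (20) gives the exact ground state whenever $\delta_1\delta_3\ge0$ and $\min_j|\delta_j|\ge M$.**

For $|\delta_1|+|\delta_3|\le2/\pi^2$ the state is uniform and Eq. (16) follows. In this range there are no nodes, even when both channels are imbalanced. Beyond it, the two channels share a single soliton lattice. The solved region contains the whole line $\mathcal R_N=1$, where Ref. [8] found identical profiles at one coupling and a numerical instability at another. On that line the node density $M$ is strictly smaller than the value $|\delta_j|$ suggested by the mismatch.

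The line $\mathcal R_N=0$ is also solved for every $\delta_3$. At $h_1=0$, the uniform field $\Delta=(1,0)^T$ saturates Eq. (15) for any $h_3$.

### Imbalances of opposite sign

**Theorem 2.** There are constants $h_*,c_*>0$ with the following property. If $|h|\le h_*$, then for every $\Delta$ there is a smooth periodic $n:\mathbb R\to\mathbb C^2$ such that

$$W(-h,h)\ge2h^2-1+c_*\big\langle|\Delta-n|^2+|n'|^2+(|n|^2-1)^2+h^2|n_1n_3|^2\big\rangle.\tag{21}$$

For $h\ne0$, the only minimizers are therefore the uniform fields $(1,0)^T$ and $(0,1)^T$, up to a phase.

*Proof.* Below, $C$ denotes constants independent of $\Delta$ and its period. Let $X=2F(0)+1\ge0$.

*Step 1: $X$ controls the distance from uniform fields.* Put $\varepsilon=\sqrt{1+\omega^2}$. Completing the square in Eq. (14) and inserting the result in Eq. (7) gives

$$X=2\int_0^\infty\frac{d\omega}{\varepsilon}\big\langle|\Delta-\varepsilon f|^2+(\omega-\varepsilon f_0)^2\big\rangle,$$

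with $f,f_0$ evaluated at $\mathbf h=0$. Choose $\omega\in[1,2]$ at which the average is at most $CX$, and set $n=\varepsilon f$ and $r=\Delta-n$. Then $|n|\le\sqrt5$ and $|n|^2-1=\omega^2-\varepsilon^2f_0^2$. Equation (3) becomes $a'=r-a\,r^\dagger a-2(\omega-\varepsilon f_0)a$. Since $|f'|\le2|a'|$,

$$\|r\|^2+\|n'\|^2+\big\||n|^2-1\big\|^2\le CX.\tag{22}$$

*Step 2: smoothing.* Let $\tau$ be a random variable with a fixed smooth even density supported in $[-\frac18,\frac18]$. By the Lemma,

$$\tilde F(\mathbf h):=\mathbb EF(\mathbf h+\tau)-\mathbb E\tau^2\le F(\mathbf h).$$

The function $W(t,t)+1-2t^2$ is concave. It equals $X$ at $t=0$ and is nonnegative at $t=\pm2/\pi$ by Theorem 1. It is therefore at least $X/2$ for $|t|\le\frac14$. Averaging at $t=h+\tau$ gives $\tilde F(h,h)+\tilde F(-h,-h)\ge2h^2-1+X/2$ for $|h|\le\frac18$. With $\partial_j=\partial/\partial h_j$, it follows that

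$$W(-h,h)\ge2h^2-1+\frac X2-\iint_{|h_1|,|h_3|\le|h|}\partial_1\partial_3\tilde F\,dh_1dh_3.\tag{23}$$

Let $\chi(t)=\mathbb E\cos\tau t$, which decreases faster than any power of $t$. From $\ln|E|=\int_0^\infty(e^{-t}-\cos Et)\,dt/t$ and Eq. (10),

$$\partial_1\partial_3\tilde F=-\int_0^\infty\frac{\chi(t)}t\,\partial_1\partial_3\,\mathrm{Re}\,(\Delta,e^{itA}\Delta)\,dt.\tag{24}$$

*Step 3: expansion around $n$.* Write $A=B+R$, where

$$B=\frac{C_n^\dagger-C_n}{2i}-\sum_jh_j\frac{\mathsf N_j}{\mathsf N},\qquad R=\frac{\mathsf N^{-1}\partial_x-C_r+C_r^\dagger}{2i}.$$

The operator $B$ acts pointwise, so $\phi_t(x)=e^{itB}n(x)$ depends on $x$ only through $n(x)$. Pointwise, $|R\phi_t|\le C(1+|t|)(|r|+|n'|)$. Applying Duhamel's formula $e^{itA}n=\phi_t+i\int_0^te^{i(t-s)A}R\phi_s\,ds$ on both sides of the inner product yields

$$(\Delta,e^{itA}\Delta)=(n,\phi_t)+\Big[(r,\phi_t)+(\phi_{-t},r)+i\int_0^t(\phi_{s-t},R\phi_s)\,ds\Big]+\mathrm{Rem}.\tag{25}$$

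The remainder consists of matrix elements of $e^{isA}$ between two vectors of the form $r$ or $R\phi_{s'}$, with at most two time integrations. Each derivative $\partial_j$ costs at most a factor $Ct$, because $\|\mathsf N_j/\mathsf N\|\le1$. By Eq. (22), the remainder contributes at most $CX$ to Eq. (24).

The bracket is the average of a local expression that is real-linear in $r$ and $n'$. Its coefficients are smooth in $(n,\mathbf h)$, with derivatives growing polynomially in $t$. At a point where $n_3=0$, the vectors $\phi_s$ lie in the sector $\mathsf N_3=0$. Only the components of $r$ and $R\phi_s$ in that sector then contribute, and none of these vectors depends on $h_3$. Hence $\partial_1\partial_3$ of the coefficients vanishes at $n_3=0$, and likewise at $n_1=0$.

After the $t$ integration, the differentiated coefficients are therefore bounded by

$$C\min(|n_1|,|n_3|)\le C\big(|n_1n_3|+\big||n|^2-1\big|\big).$$

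The bracket thus contributes at most $C\|n_1n_3\|\sqrt X+CX$.

*Step 4: the leading term.* The first term in Eq. (25) contributes $\langle J(n,\mathbf h)\rangle$, where $J$ is $\partial_1\partial_3\tilde F$ for a constant field. This function is smooth, is independent of the phases of $n_j$, and vanishes when either $n_j$ does. Hence $J=|n_1n_3|^2\,\Theta(n,\mathbf h)$ with $\Theta$ continuous.

For a constant field with $|n|=1$, Eq. (3) gives

$$w=\sum_j\frac{|n_j|^2}{w-2i(z+h_j)}.$$

Put $\bar h=\sum_j|n_j|^2h_j$, $d^2=|n_1n_3|^2(h_1-h_3)^2$, and $w_0(z)=iz+\sqrt{1-z^2}$. To second order in $\mathbf h$, at $z=\tau+i\omega$,

$$w=w_0(z+\bar h)-\frac{4d^2w_0^3}{1+w_0^2}=w_0(z+\bar h)+d^2\,\partial_\omega(w_0^2).$$

The expansion is regular for all $\omega\ge0$, since $1+w_0^2$ stays away from zero. Integrating over $\omega$,

$$F(\mathbf h+\tau)=-\tfrac12+(\tau+\bar h)^2+2(1-2\tau^2)d^2+O(|\mathbf h|^3).$$

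Thus $\Theta(n,0)=-2+8\,\mathbb E\tau^2\le-15/8$ on $|n|=1$. By continuity, $J\le-|n_1n_3|^2+C(|n|^2-1)^2$ for all $|n|\le\sqrt5$ and all sufficiently small $\mathbf h$.

Adding the three contributions gives $\partial_1\partial_3\tilde F\le-\frac12\|n_1n_3\|^2+CX$. Equation (23) becomes

$$W(-h,h)\ge2h^2-1+\big(\tfrac12-4Ch^2\big)X+2h^2\|n_1n_3\|^2 .$$

For small $h$, Eq. (22) now gives Eq. (21). Both uniform single-channel fields have $W=2h^2-1$, by Theorem 1. ∎

By the arithmetic–geometric mean inequality, Eq. (21) assigns a cost of at least a constant times $|h|$ to each passage of $n$ from one channel to the other. A ground state therefore has zero density of domain walls.

For $h_3=-h_1=h$, a domain of channel 1 has $(\delta_1,\delta_3)=(0,3h/\pi)$, and a domain of channel 3 has $(-3h/\pi,0)$. Hence for $\delta_1\delta_3<0$ and $|\delta_1|+|\delta_3|\le3h_*/\pi$, **the ground state is phase separated**. Channels 1 and 3 occupy lengths in the ratio $|\delta_3|:|\delta_1|$. Equation (9) gives $e=3h^2/\pi-1/2\pi$, which completes the proof of Eq. (16).

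## IV. Pairing competition at large imbalance

### Selection of the channel

We now allow $D_1\ne D_3$ and take the gaps small compared with the mismatches. Define

$$\alpha_j=\frac{D_j^2}{4|h_j|},\qquad \alpha=\max_j\alpha_j .$$

For later use, expand $T=(c^2+\frac12-\frac12\cos2\theta)^{1/2}$ in $W_*=-2\,\mathrm{Var}\,T$. This gives

$$W_*(h)=-(4h)^{-2}+O(h^{-6}).\tag{26}$$

**Theorem 3.** Let $\alpha\to0$ with $h_1,h_3$ in a compact subset of $\mathbb R\setminus\{0\}$. Then $\inf W=-\alpha^2+o(\alpha^2)$. All fields that reach the infimum to this accuracy satisfy

$$P=2\alpha^2+o(\alpha^2),\qquad \sum_jP_j\ln\frac{\alpha}{\alpha_j}=o(\alpha^2).\tag{27}$$

*Proof.* Rescaling the single-channel state of Theorem 1 gives $W=D_j^2W_*(|h_j|/D_j)$. The upper bound follows from Eq. (26). For the lower bound we may assume $W\le0$.

Fix $0<\lambda\le\min_j|h_j|$. Let $\Delta_j^\pm$ contain the Fourier modes of $\Delta_j$ with $|k\mp2h_j|<\lambda$, and let $\Delta^0$ be the rest. Write $P_j^\pm=\|\Delta_j^\pm\|^2$ and $P^\pm=\sum_jP_j^\pm$, and let $\gamma_\pm$ correspond to $\pm\mathbf h$.

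Equations (3) and (12) give $\|(\partial_x\mp2i\mathbf h)f\|\le2\|(\partial_x\mp2i\mathbf h)a\|\le6\sqrt P$. So $\Delta-\Delta^\pm$ contributes at most $6P/\lambda$ to Eq. (14), and

$$\gamma_\pm(\omega)\le\Big\langle\sqrt{\omega^2+|\Delta^\pm|^2}\Big\rangle-\omega+\frac{6P}\lambda.\tag{28}$$

Use Eq. (28) for $\omega<1$ and $\gamma_\pm\le P/2\omega$ for $\omega>1$. With $C$ depending on $\lambda$, we obtain

$$0\ge W\ge\sum_\pm\langle\psi(|\Delta^\pm|)\rangle+\Big(\ln\frac1\alpha-C\Big)\|\Delta^0\|^2,\qquad \psi(s)=s^2\Big[\ln\frac{s}{\alpha(2+s)}-C\Big].$$

For small $\alpha$, we have $\psi(s)\ge s^2-C'\alpha^2$ when $s\le\sqrt\alpha$, and $\psi(s)\ge\frac14s^2\ln(1/\alpha)$ when $s>\sqrt\alpha$. Hence $P=O(\alpha^2)$. Moreover, $\Delta^0$ and the restriction of $\Delta^\pm$ to the set $|\Delta^\pm|>\sqrt\alpha$ have norm $o(\alpha)$. Since this holds for every fixed $\lambda$, the Fourier weight of $\Delta_j$ concentrates at $\pm2h_j$.

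Fix $0<\omega_0<\omega_1$. For $\omega\ge\omega_0$, the bounds just obtained and $|a|<1$ give

$$\|a\,\Delta^\dagger a\|\le2\sqrt\alpha\,\|a\|+o(\alpha)=o(\alpha).$$

Dropping this term from Eq. (3) therefore changes $w$ by $o(\alpha^2)$. Uniformly on $[\omega_0,\omega_1]$,

$$\gamma_\pm(\omega)=\frac{P^\pm}{2\omega}+\sum_j\frac{\omega P_j^\mp}{2(\omega^2+4h_j^2)}+o(\alpha^2).$$

Below $\omega_0$, use Eq. (28) and the concavity of the square root. Above $\omega_1$, use $\gamma_\pm\le P/2\omega$. Integration gives

$$F(\pm\mathbf h)\ge\frac{P^\pm}2(\ln P^\pm-1)+\sum_jP_j^\mp\ln4|h_j|-C\alpha^2(\omega_0+\omega_1^{-2})-o(\alpha^2).$$

Since $\omega_0$ and $\omega_1$ are arbitrary,

$$W\ge\sum_\pm\frac{P^\pm}2\Big(\ln\frac{P^\pm}{\alpha^2}-1\Big)+\sum_jP_j\ln\frac\alpha{\alpha_j}-o(\alpha^2).$$

Each term of the first sum has its unique minimum $-\alpha^2/2$ at $P^\pm=\alpha^2$, and the second sum is nonnegative. ∎

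In this limit Eq. (9) gives $h_j\to\pi\delta_j/2$, because $-\max_jD_j^2\le\inf W\le0$ by Eq. (15). Inserting Eq. (8) in $\alpha_j$ yields the selection rule. **Away from a tie, the condensate lies asymptotically entirely in the channel with the smaller value of**

$$\boxed{\;\mathcal H_j=|\delta N_j|\,\exp\Big(\frac{\pi^2\,\delta N_j}{gL}\Big),\qquad \delta N_j=N_j-N_2 .\;}\tag{29}$$

The prefactor is the cost of the mismatch, and the exponential is the DOS effect. For $\delta_1=-\delta_3$ the minority channel wins. For $|\delta_j|\ll g/\pi^2$ the smaller mismatch wins. Both trends were observed in Ref. [8]. However, $\mathcal H_j$ is not monotonic in the mismatch. If both $\delta_j<-g/\pi^2$, the channel with the *larger* mismatch wins.

As an illustration, we evaluate Eq. (29) at $g=0.55$ and $\delta N_3=-4$, the parameters of Ref. [8]. We assume unit spacing on their grid, so that $L=200$ and $\mathcal H_3=2.8$.

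| $\mathcal R_N$ | $-3/2$ | $-1$ | $-1/2$ | $0$ | $1/2$ | $1$ | $3/2$ |
|---|---|---|---|---|---|---|---|
| $\mathcal H_1$ | 10.3 | 5.7 | 2.4 | 0 | 1.7 | 2.8 | 3.5 |
| Active channel in Ref. [8] | 3 | 3 | both | 1 | 1 | both | 3 |

A finite ring is not covered by Theorem 3. Nevertheless, the rule reproduces all five single-channel cases, and the two cases of coexistence are the tie and the nearest tie.

### Interleaved pairing waves

Finally we return to $D_1=D_3=1$, where opposite imbalances produce a tie. Phase separation does not survive in this case.

**Theorem 4.** Let $h_1=-h_3=h\to\infty$, and put $Q=4h$ and $\alpha=1/Q$. The field

$$\Delta=\sqrt2\,\alpha\,(\cos2hx,\ \sin2hx)^T\tag{30}$$

has

$$W=W_*(h)-4Q^{-6}\ln Q+O(Q^{-6}).\tag{31}$$

Consequently, for all sufficiently large $\delta_1=-\delta_3$, neither a single-channel state nor a macroscopic mixture of such states is a ground state.

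*Proof.* The field is real, so $F(-\mathbf h)=F(\mathbf h)$. The substitution $a\to e^{2i\mathbf hx}a$, followed by a constant unitary rotation, reduces Eq. (3) to the case $\mathbf h=0$ with the field

$$q=\alpha\,(1-i\sin Qx,\ \cos Qx)^T .$$

Put $s=2\omega$ and $S=s^2+Q^2$, and let $a^{(1)}=(s+\partial_x)^{-1}q$ and $b^{(1)}=(s-\partial_x)^{-1}q^\dagger$. At fixed $\omega$ and $Q$, iteration of Eq. (3) gives

$$w=\langle q^\dagger a^{(1)}\rangle-\big\langle(b^{(1)}a^{(1)})(q^\dagger a^{(1)})\big\rangle+O(\alpha^6),$$

where

$$\frac{q^\dagger a^{(1)}}{\alpha^2}=\frac1s+\frac sS+\frac{iQ\cos Qx}{S}+\frac{iQ^2\sin Qx}{sS},\qquad \frac{b^{(1)}a^{(1)}}{\alpha^2}=\frac1{s^2}+\frac{s^2-Q^2}{S^2}+\frac{2iQ\cos Qx}{sS}.$$

The quartic term of $\gamma$ is thus $\alpha^4[-s^{-3}+(sQ^2)^{-1}+O(s/Q^4)]$. Define $Y$ by

$$\gamma=\varepsilon-\omega+\frac{\alpha^2s}{S}+Y,\qquad \varepsilon=\sqrt{\omega^2+\alpha^2}.$$

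The expansion of $Y$ in $\alpha$ starts with $\alpha^4(sQ^2)^{-1}[1+O(s^2/Q^2)]$.

We also need to control $Y$ at $\omega\lesssim\alpha$. Write $\omega=\varepsilon\cos\vartheta$, $\alpha=\varepsilon\sin\vartheta$ and $\beta=\varepsilon/Q$. With $\xi=Qx$ and $\hat q=q/\alpha$, the Riccati equation reads

$$\frac{da}{d\xi}=\beta\big[-2a\cos\vartheta+(\hat q-a\,\hat q^\dagger a)\sin\vartheta\big].$$

The $\xi$-average of the bracket vanishes at $a=(\tan\frac\vartheta2,0)^T$. Its Jacobian there has eigenvalues $-2$ and $-1-\cos\vartheta$. The implicit function theorem, applied to the period map, gives a periodic solution analytic in $(\beta,\vartheta)$ for $|\beta|\le\beta_0$ and $|\vartheta|\le\pi/2$. For $\beta>0$ it is the physical solution, by continuation from $\vartheta=0$.

Hence $Y/\varepsilon$ is analytic in this domain. It is even in $\vartheta$, by $a\to-a$. It is even in $\beta$, because $\hat q(-\xi)=\hat q(\xi)^*$. It vanishes at $\beta=0$, and its leading term in $\vartheta$ was found above. Therefore

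$$Y=\frac{\alpha^4}{Q^2\varepsilon}\Big[\frac12+O\Big(\frac{\varepsilon^2}{Q^2}+\frac{\alpha^2}{\varepsilon^2}\Big)\Big]\qquad(\varepsilon\le\beta_0Q).$$

For larger $\omega$, the convergent expansion in $\alpha$ gives $Y=O(\alpha^4/\omega^3)$. Inserting these estimates in Eq. (7),

$$F=\alpha^2\ln(\alpha Q)-\frac{\alpha^2}2-\frac{\alpha^4}{Q^2}\Big[\ln\frac Q\alpha+O(1)\Big].$$

Setting $\alpha=1/Q$ and using Eq. (26) proves Eq. (31).

For $\delta_1=-\delta_3$, the concave function maximized in Eq. (9) is invariant under $(\mu_1,\mu_2,\mu_3)\to(-\mu_3,-\mu_2,-\mu_1)$. It thus has a maximizer with $h_1=-h_3=h$. Since $-1\le\inf W\le0$, this maximizer has $h=\pi\delta_1/2+O(1)$. There every single-channel state, and hence every mixture of them, has $W\ge W_*(h)$. By Eq. (31), the true infimum is strictly lower. ∎

## V. Conclusion

We have obtained the pairing hierarchy of the weakly coupled three-component gas from bounds that hold for all pairing fields. At small imbalance the energy and channel weights obey Eq. (16), and the sign of $\mathcal R_N$ decides between uniform coexistence and phase separation. For imbalances of the same sign the exact solution continues into a common soliton lattice, Eq. (20). At large imbalance, Eq. (29) decides the competition between the DOS and the mismatch.

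For a small polarization with $\delta_1=-\delta_3=\delta$, increasing the attraction leads through at least three regimes. At $g\sim\delta$ the minority channel carries the condensate. When $D$ is a small fixed fraction of $v_F\delta$, interleaved waves lie below both single-channel order and phase separation. For $D\gg v_F\delta$ the channels separate. The middle regime does not appear in the sequence found for symmetric imbalance on the ring of Ref. [8].

The phase diagram is not yet complete. We have not computed the optimal threshold $h_*$, and we do not claim that the trial field (30) is the exact minimizer. Intermediate imbalances outside the regions solved in Sec. III remain open, as do finite-size and fluctuation corrections.

## References

[1] S. A. Brazovskii, S. A. Gordyunin, and N. N. Kirova, Pis'ma Zh. Eksp. Teor. Fiz. **31**, 486 (1980).

[2] K. Machida and H. Nakanishi, Phys. Rev. B **30**, 122 (1984).

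[3] M. Thies, arXiv:hep-th/0308164; G. Başar and G. V. Dunne, Phys. Rev. D **78**, 065022 (2008), arXiv:0806.2659.

[4] E. D. Belokolos, Teor. Mat. Fiz. **45**, 268 (1980); S. A. Brazovskii, I. E. Dzyaloshinskii, and I. M. Krichever, Zh. Eksp. Teor. Fiz. **83**, 389 (1982). For the periodic spectral theory of the Manakov operator in Eq. (2), see E. Korotyaev, arXiv:2412.04708.

[5] C. Honerkamp and W. Hofstetter, Phys. Rev. B **70**, 094521 (2004); T. Ozawa and G. Baym, arXiv:1011.0467.

[6] G. Catelani and E. A. Yuzbashyan, Phys. Rev. A **78**, 033615 (2008), arXiv:0805.3663.

[7] Y. Lu, L. Zhou, and Y. Zhang, arXiv:2602.24006.

[8] B. Tüzemen and T. Sowiński, *Hierarchy of pairing in imbalanced three-component one-dimensional Fermi gas*, arXiv:2504.21546.

[9] P. Azaria, S. Capponi, and P. Lecheminant, arXiv:0811.0555; A. Lüscher and A. Läuchli, arXiv:0906.0768.

[10] N. Schopohl, arXiv:cond-mat/9804064. The use of the averaged Riccati solution as an analytic function of energy follows R. Johnson and J. Moser, Commun. Math. Phys. **84**, 403 (1982).

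[11] Š. Kos and M. Stone, Phys. Rev. B **59**, 9545 (1999); P. Virtanen, A. Vargunin, and M. Silaev, arXiv:1909.00992.

[12] T. Carleman, Acta Math. **59**, 63 (1932).
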